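\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lst}{\leq_{\rm st}}
\newcommand{\oA}{\mathsf{A}}
\newcommand{\oB}{\mathsf{B}}
\newcommand{\oI}{\mathsf{I}}
\newcommand{\oK}{\mathsf{K}}
\newcommand{\oP}{\mathsf{P}}
\newcommand{\oQ}{\mathsf{Q}}
\allowdisplaybreaks

\title{On the Best Order for Two-Station Tandem Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which of two stations in tandem should customers visit first? A classical design heuristic says that the station with the less variable service time belongs in front. We prove this rule in two settings. For general service time distributions in heavy traffic, the order of increasing squared coefficient of variation gives a stochastically smaller limiting sojourn time and a strictly smaller mean, whichever station is the bottleneck. When one service time has a log-concave density and the other a log-convex density (e.g., Erlang and hyperexponential), the same order stochastically minimizes the sojourn time of every customer, at every load and for every arrival process. The second result is sharp for gamma and Weibull service times.
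\end{abstract}

\section{Introduction}\label{sec:intro}
\citet{TW74} asked in which order the stations of a tandem line should be arranged to minimize delay. The best known answer is the following heuristic, which \citet{SW90} recommended on the basis of simulations of two queues:
\begin{quote}
{\bf Put first the station whose service time has the smaller squared coefficient of variation.}
\end{quote}
The intuition is that a regular server smooths the traffic it passes on. The same intuition underlies the conjecture of \citet{Niu80} on a first station with constant service times, recently proved by \citet{CHW26}. For the ordering problem with unlimited buffers, exact results cover special situations. A station with constant service times should precede any other station, and when service times are nonoverlapping, the longer should come first \citep{TW74}. The order is irrelevant if all service times are constant \citep{Fri65} or all are exponential \citep{Web79}. Beyond these cases the problem has been studied through two-moment approximations \citep{Whi85}, light traffic expansions \citep{GW88}, Brownian approximations \citep{Wei88}, and simulation. Lines with blocking have a separate literature \citep[e.g.,][]{CR95}.

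The nonoverlapping case shows that the rule cannot hold without some hypothesis. We prove it under each of two. The first is heavy traffic, with arbitrary distributions of finite variance. The second is that one service time is log-concave and the other log-convex (or, more generally, geometrically infinitely divisible), with no restriction on the means or on the arrival process. To our knowledge, neither result was known, and the second is new already for an Erlang station and an exponential station.

Section~\ref{sec:prelim} sets up the model and states the theorems. Section~\ref{sec:general} treats general service times in heavy traffic, and Section~\ref{sec:special} proves the exact result. Section~\ref{sec:limits} shows where the rule stops, and Section~\ref{sec:conclusion} concludes. The appendix holds the more technical proofs.

\section{Preliminaries}\label{sec:prelim}
Each of the two stations has one server and an unlimited buffer, and serves customers in order of arrival. The service times are independent, identically distributed (IID) copies of $X\geq0$ at one station and of $Y\geq0$ at the other. The two service sequences and the arrival process are mutually independent. Customers $-N,\ldots,0$ arrive at times $\tau_{-N}\leq\cdots\leq\tau_0=0$ to an initially empty system. Let $T$ be the sojourn time of customer $0$ under the order $X\to Y$, and $T'$ its sojourn time under the order $Y\to X$.

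It is convenient to count customers backward. Let $X_k$ and $Y_k$ be the service times of customer $1-k$, and define
\[
C_n:=\max_{1\leq k\leq n}\Big\{\sum_{i=1}^kY_i+\sum_{i=k}^nX_i\Big\},\qquad
C'_n:=\max_{1\leq k\leq n}\Big\{\sum_{i=1}^kX_i+\sum_{i=k}^nY_i\Big\}.
\]
Iterating the usual recursion for departure times gives
\begin{equation}\label{eq:sojourn}
T=\max_{1\leq n\leq N+1}\{C_n+\tau_{1-n}\},\qquad T'=\max_{1\leq n\leq N+1}\{C'_n+\tau_{1-n}\}.
\end{equation}
For a stable system with stationary ergodic arrivals, the steady-state sojourn times are the increasing limits of \eqref{eq:sojourn} as $N\to\infty$. With $C_0=C'_0=0$, we also have
\begin{equation}\label{eq:rec}
C_n=X_n+\max\Big\{C_{n-1},\sum_{i=1}^nY_i\Big\},\qquad
C'_n=Y_n+\max\Big\{C'_{n-1},\sum_{i=1}^nX_i\Big\}.
\end{equation}

Consider a two-machine flow shop in which job $i$ needs time $Y_i$ and then time $X_i$. Then $C_n$ is the makespan of the job sequence $1,\ldots,n$, and $C'_n$ is the makespan of the sequence $n,\ldots,1$. In other words, $(C_n)$ is built by \emph{appending} jobs and $(C'_n)$ by \emph{prepending} them. For each fixed $n$ the two variables have the same distribution, which is the reversibility property of \citet{Mut79}. The order of the stations therefore matters only through the dependence between different values of $n$. By \eqref{eq:sojourn}, the stochastic inequality $T\lst T'$ holds for all arrival times if
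\begin{equation}\label{eq:goal}
\Prob\{C_k\leq a_k,\ 1\leq k\leq n\}\geq\Prob\{C'_k\leq a_k,\ 1\leq k\leq n\}
\quad\text{for all $n$ and $a_1,\ldots,a_n$.}
\end{equation}
Both of our proofs establish an inequality of this form by changing one prepending step at a time into an appending step.

A \emph{geometric sum} is a variable $\xi_1+\cdots+\xi_J$, where the $\xi_i\geq0$ are IID and $J$ is independent of them and geometric on $\{0,1,\ldots\}$. We call $Y$ \emph{geometrically infinitely divisible} if it is a limit in distribution of geometric sums \citep[see][]{KMM84}. This class contains every distribution with a log-convex density on $(0,\infty)$, as shown in Lemma~\ref{lem:lattice}. Examples are the exponential, hyperexponential and Pareto (Lomax) distributions, and gamma and Weibull distributions with shape at most one. Log-concave densities include the exponential, Erlang, uniform and truncated normal densities, and gamma and Weibull densities with shape at least one.

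We can now state our two main results.

\begin{theorem}\label{thm:heavy}
Let $A,\hat X,\hat Y\geq0$ have mean one and finite variances $c_A^2,c_X^2,c_Y^2$, with $c_X^2<c_Y^2$. Consider the steady state with IID inter-arrival times distributed as $A$ and service times $X=\rho_X\hat X$ and $Y=\rho_Y\hat Y$.
\begin{enumerate}
\item[(a)] Let $\varepsilon\downarrow0$ with $(1-\rho_X)/\varepsilon\to\gamma_X$ and $(1-\rho_Y)/\varepsilon\to\gamma_Y$, where $\gamma_X,\gamma_Y\in(0,\infty)$ are arbitrary. Then $\varepsilon T$ and $\varepsilon T'$ converge in distribution, together with their means, to limits $T_*$ and $T'_*$ that satisfy
\[
T_*\lst T'_*,\qquad \E[T_*]<\E[T'_*]<\infty.
\]
\item[(b)] For every $\kappa\geq1$ there are $\rho_0<1$ and $\eta>0$ such that $\E[T']-\E[T]\geq\eta/(1-\rho_X)$ whenever $\rho_X,\rho_Y\in[\rho_0,1)$ and $1/\kappa\leq(1-\rho_Y)/(1-\rho_X)\leq\kappa$.
\end{enumerate}
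\end{theorem}

\begin{theorem}\label{thm:exact}
Suppose that $X$ has a log-concave density or is constant, and that $Y$ has a log-convex density on $(0,\infty)$ or, more generally, is geometrically infinitely divisible. Then $T\lst T'$ for every $N$ and every arrival process, and hence also in steady state.
\end{theorem}

Theorem~\ref{thm:exact} holds conditionally on the arrival times. Since customers leave in order of arrival, the order $X\to Y$ also stochastically minimizes the number in the system at every fixed time. The arrivals may be the output of other stations, so the theorem applies to the last two stations of a line of any length.

\section{General case: heavy traffic}\label{sec:general}
Let $B_A,B_X,B_Y$ be independent Brownian motions started at zero, with drifts $0,-\gamma_X,-\gamma_Y$ and variance parameters $c_A^2,c_X^2,c_Y^2$. The continuous versions of $C_n$ and $C'_n$ are
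\[
C(t):=\max_{0\leq s\leq t}\{B_Y(s)+B_X(t)-B_X(s)\},\qquad
C'(t):=\max_{0\leq s\leq t}\{B_X(s)+B_Y(t)-B_Y(s)\}.
\]
The following limit theorem is of a standard type \citep[cf.][]{Har73}. We include a proof in the appendix.

\begin{lemma}[Heavy traffic limit]\label{lem:limit}
In the setting of Theorem~\ref{thm:heavy}(a), $\varepsilon T$ and $\varepsilon T'$ converge in distribution, together with their means, to the integrable variables
\[
T_*=\sup_{t\geq0}\{C(t)-B_A(t)\},\qquad T'_*=\sup_{t\geq0}\{C'(t)-B_A(t)\}.
\]
\end{lemma}

Put $D:=B_Y-B_X$, $v:=\Var D(1)>0$, and
\[
\delta:=\frac{c_Y^2-c_X^2}{2v}>0,\qquad \Lambda:=\frac{B_X+B_Y}{2}-\delta D.
\]
This choice of $\delta$ makes $\Lambda$ uncorrelated with $D$, and hence independent of it. Define
\[
R(t):=2\max_{s\leq t}D(s)-D(t),\qquad R'(t):=D(t)-2\min_{s\leq t}D(s),
\]
and let $Z:=R/2+\delta D$ and $Z':=R'/2+\delta D$. Since $C(t)=B_X(t)+\max_{s\leq t}D(s)$ and $C'(t)=B_Y(t)-\min_{s\leq t}D(s)$, we have $C=\Lambda+Z$ and $C'=\Lambda+Z'$. With $W:=\Lambda-B_A$, which is independent of $D$, this gives
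\begin{equation}\label{eq:limit}
T_*=\sup_{t\geq0}\{Z(t)+W(t)\},\qquad T'_*=\sup_{t\geq0}\{Z'(t)+W(t)\}.
\end{equation}
The core of the proof is the following analogue of \eqref{eq:goal}: for all $0=t_0<t_1<\cdots<t_n$ and all $a_1,\ldots,a_n$,
\begin{equation}\label{eq:bgoal}
\Prob\{Z(t_k)\leq a_k,\ 1\leq k\leq n\}\geq\Prob\{Z'(t_k)\leq a_k,\ 1\leq k\leq n\}.
\end{equation}

The process $R$ is the Pitman transform of $D$. Its role in Brownian queues with equal variances is well known \citep{OY01}. We use two facts about it. First, if $D$ has zero drift, then conditional on $(R(s))_{s\leq t}$, the variable $D(t)$ is uniform on $[-R(t),R(t)]$ \citep{Pit75,RP81}. Second, on every path and for $s\leq t$,
\begin{equation}\label{eq:inverse}
D(s)=2\min\Big\{\min_{s\leq u\leq t}R(u),\ \frac{R(t)+D(t)}{2}\Big\}-R(s).
\end{equation}
To see this, let $M(s)=\max_{u\leq s}D(u)$. Both terms in braces are at least $M(s)$, and the second equals $M(t)$. If $M(t)>M(s)$, then $R(u)=M(s)$ at the first time $u\geq s$ with $D(u)=M(s)$. In either case the minimum is $M(s)$, which proves \eqref{eq:inverse}.

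\medskip\noindent\emph{Step 1. Interpolate between appending and prepending.}
To a continuous path $\omega$ on $[0,t]$ with $\omega(0)=0$, assign the pair $(r,d):=(2\max\omega-\omega(t),\,\omega(t))$. If a path with pair $(r,d)$ is followed by a path with pair $(r',d')$, their concatenation has pair
\begin{equation}\label{eq:star}
(r,d)*(r',d'):=\big(\max\{r-d',\,r'+d\},\ d+d'\big).
\end{equation}
Call the increment path of $D$ on $[t_{k-1},t_k]$ \emph{block $k$}, and let $(r_k,d_k)$ be its pair. For $1\leq j\leq n$, set $R^j_1:=r_1$ and
\[
\big(R^j_k,D(t_k)\big):=
\begin{cases}
\big(R^j_{k-1},D(t_{k-1})\big)*(r_k,d_k),&2\leq k\leq j,\\
(r_k,d_k)*\big(R^j_{k-1},D(t_{k-1})\big),&j<k\leq n.
\end{cases}
\]
Let $p_j:=\Prob\{R^j_k/2+\delta D(t_k)\leq a_k,\ 1\leq k\leq n\}$. For $k\leq j$ we have $R^j_k=R(t_k)$, so $p_n$ is the left side of \eqref{eq:bgoal}.

To identify $p_1$, let $\tilde D$ be obtained from $D$ by reversing the order of the increments within each block. It has the same law as $D$ on $[0,t_n]$, and $\tilde D(t_k)=D(t_k)$. The path $u\mapsto\tilde D(t_k)-\tilde D(t_k-u)$ on $[0,t_k]$ is the concatenation of the blocks $k,k-1,\ldots,1$. Hence $R^1_k=\tilde D(t_k)-2\min_{s\leq t_k}\tilde D(s)$ for every $k$, and $p_1$ is the right side of \eqref{eq:bgoal}. It remains to prove $p_{j+1}\geq p_j$ for $1\leq j<n$.

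\medskip\noindent\emph{Step 2. Reduce to one uniform variable.}
Let $\mathcal G$ be the $\sigma$-field generated by $(R(s))_{s\leq t_j}$, $r_{j+1}$, $D(t_{j+1})$, and the blocks $j+2,\ldots,n$. Write
\[
r:=R(t_j),\qquad r':=r_{j+1},\qquad d:=D(t_{j+1}),\qquad z:=D(t_j).
\]
Suppose first that $D$ has zero drift. Given $(R(s))_{s\leq t_j}$, $r'$ and the later blocks, the pair $(z,d-z)$ is uniform on $[-r,r]\times[-r',r']$. Therefore, given $\mathcal G$, the variable $z$ is uniform on $[z_-,z_+]$, where
\[
z_-:=\max\{-r,\,d-r'\},\qquad z_+:=\min\{r,\,d+r'\}.
\]
A nonzero drift changes the law of $D$ on $[0,t_n]$ by a density that is a function of $D(t_n)$. This density is $\mathcal G$-measurable, so the conditional law of $z$ is the same for every drift.

\medskip\noindent\emph{Step 3. Appending and prepending differ by a reflection.}
Let $\theta:=\max\{r-d,r'\}$ and $z^*:=z_-+z_+-z$. We have $z_++\theta=r+r'$, and therefore $z_-+z_++\theta=\max\{r',r+d\}$. By \eqref{eq:star},
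\begin{equation}\label{eq:reflect}
\begin{aligned}
R^{j+1}_{j+1}&=\max\{r-d+z,\ r'+z\}=z+\theta,\\
R^{j}_{j+1}&=\max\{r'-z,\ r+d-z\}=z^*+\theta.
\end{aligned}
\end{equation}
This symmetry of concatenation is the rank-one case of one that is familiar from the theory of Pitman transforms and crystals \citep{BBO09}.

\medskip\noindent\emph{Step 4. Prove $p_{j+1}\geq p_j$.}
Condition on $\mathcal G$. The constraints with $k\leq j$ are the same in $p_j$ and $p_{j+1}$. In these constraints $R(t_k)$ is fixed, and $D(t_k)$ is a nondecreasing function of $z$ by \eqref{eq:inverse}. Because $\delta\geq0$, their joint indicator is a nonincreasing function $\phi(z)$. This is the only place in the proof of \eqref{eq:bgoal} where the order of the variances is used.

In both $p_j$ and $p_{j+1}$ the blocks $j+2,\ldots,n$ are prepended, and the first coordinate in \eqref{eq:star} is nondecreasing in $r'$. So the joint indicator of the constraints with $k\geq j+1$ is $\psi(R^{j+1}_{j+1})$ in $p_{j+1}$ and $\psi(R^j_{j+1})$ in $p_j$, for one nonincreasing function $\psi$ determined by $\mathcal G$. The reflection $z\mapsto z^*$ preserves the conditional law of $z$. Hence \eqref{eq:reflect} gives
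\begin{align*}
p_{j+1}-p_j&=\E\big[\phi(z)\{\psi(z+\theta)-\psi(z^*+\theta)\}\big]\\
&=\tfrac12\E\big[\{\phi(z)-\phi(z^*)\}\{\psi(z+\theta)-\psi(z^*+\theta)\}\big]\geq0,
\end{align*}
since the two factors never have opposite signs. This proves \eqref{eq:bgoal}. Letting the set of times increase to a dense subset of $(0,\infty)$, we obtain
\begin{equation}\label{eq:wall}
\sup_{t\geq0}\{Z(t)+w(t)\}\lst\sup_{t\geq0}\{Z'(t)+w(t)\}\quad\text{for every continuous function $w$.}
\end{equation}
Conditioning on $W$ in \eqref{eq:limit} yields $T_*\lst T'_*$.

\medskip\noindent\emph{Step 5. The means differ.}
Suppose first that $c_A=c_X=0$. Then $T_*=\sup_tB_Y(t)$ and $T'_*=\sup_{s\leq t}\{B_Y(t)-B_Y(s)-\gamma_Xs\}$. Almost surely, the first supremum is attained at a positive time, and $B_Y(s)+\gamma_Xs<0$ for some earlier $s$. Thus $T'_*>T_*$ almost surely.

Otherwise $W$ is a Brownian motion with variance parameter $c_A^2+c_X^2c_Y^2/v>0$. Let $\mathcal W$ be the space of continuous $w$ with $w(0)=0$ and $w(t)/t\to\E[W(1)]$, under the metric $\sup_t|w(t)-\tilde w(t)|/(1+t)$. The law of $W$ has full support in $\mathcal W$, by the Cameron--Martin theorem. Almost surely, for every $w\in\mathcal W$, both $(Z(t)+w(t))/t$ and $(Z'(t)+w(t))/t$ tend to $-\min\{\gamma_X,\gamma_Y\}<0$. Consequently, both suprema in \eqref{eq:wall} are almost surely continuous functions of $w\in\mathcal W$.

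Assume that $\E[T_*]=\E[T'_*]$. Stochastically ordered variables with the same finite mean have the same law. So the two sides of \eqref{eq:wall} have the same law for almost every value $w$ of $W$, and by continuity for every $w\in\mathcal W$. Given $t_k$ and $a_k$, choose $w_0\in\mathcal W$ with $w_0(t_k)=1-a_k$ for $1\leq k\leq n$, and let
\[
w_m(t):=w_0(t)-m\min\{1,|t-t_0|,\ldots,|t-t_n|\}.
\]
As $m\to\infty$, $\sup_t\{Z(t)+w_m(t)\}$ converges to $\max\{0,\,1+\max_k(Z(t_k)-a_k)\}$, and likewise for $Z'$. The two limits have the same law, so equality holds in \eqref{eq:bgoal} for all times and levels. Thus $Z$ and $Z'$ have the same law. But their quadratic variations on $[0,1]$ are $(\tfrac12-\delta)^2v$ and $(\tfrac12+\delta)^2v$, which differ. This contradiction proves part (a).

\medskip
If part (b) failed, there would be a sequence of loads tending to one along which $(1-\rho_Y)/(1-\rho_X)$ converges in $[1/\kappa,\kappa]$ and $\limsup\,(1-\rho_X)(\E[T']-\E[T])\leq0$. This contradicts part (a) with $\varepsilon=1-\rho_X$. Theorem~\ref{thm:heavy} is proved.

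Because \eqref{eq:wall} holds for every $w$, the inequality $T_*\lst T'_*$ in the Brownian model remains true when $B_A$ is replaced by any continuous process independent of $(B_X,B_Y)$. It also remains true when $(B_X,B_Y)$ is a Brownian motion with correlated components, since $\Lambda$ is then still independent of $D$.

\section{A special case: log-concave $\to$ log-convex}\label{sec:special}
We now prove Theorem~\ref{thm:exact}. The conditional uniformity used in Step~2 is no longer available. Instead we represent appending and prepending by two commuting linear operators, and we find an inequality between them that survives the constraints $C_k\leq a_k$. The three lemmas of this section are proved in the appendix.

We first pass to integer service times. Let $f$ and $g$ be the probability mass functions of $X$ and $Y$ on $\{0,1,\ldots\}$, extended by zero to negative integers. The discrete hypotheses are as follows.
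\begin{enumerate}
\item[(F)] The support of $f$ is an interval, and $f(j)^2\geq f(j-1)f(j+1)$ for all $j$.
\item[(G)] $g(0)>0$, and there are numbers $h(j)\geq0$ such that $g(k)=\sum_{j=1}^kh(j)g(k-j)$ for all $k\geq1$.
\end{enumerate}

\begin{lemma}[Reduction to integer service times]\label{lem:lattice}
Every distribution with a log-convex density on $(0,\infty)$ is geometrically infinitely divisible. If \eqref{eq:goal} holds for all integer-valued service times satisfying {\rm(F)} and {\rm(G)}, then Theorem~\ref{thm:exact} holds.
\end{lemma}

Assume (F) and (G). In \eqref{eq:goal} we may take the $a_k$ to be nonnegative integers. Let $\mathcal F$ be the space of real functions $G(y,x,b)$ on $\Z^3$ that vanish when any argument is negative. Inequalities between such functions are pointwise. Define
\begin{align*}
(\oA G)(y,x,b)&:=\sum\nolimits_jg(j)G(y-j,x,b),&(\oA'G)(y,x,b)&:=\sum\nolimits_jf(j)G(y,x-j,b),\\
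(\oB G)(y,x,b)&:=\sum\nolimits_jf(j)G(y,x-j,b-j),&(\oB'G)(y,x,b)&:=\sum\nolimits_jg(j)G(y-j,x,b-j),\\
(\oI G)(y,x,b)&:=\ind\{y\leq b\}G(y,x,b),&(\oI'G)(y,x,b)&:=\ind\{x\leq b\}G(y,x,b).
\end{align*}
All sums are finite. Put
\[
\oP:=\oB\oI\oA,\qquad\oP':=\oB'\oI'\oA',\qquad(\oK_aG)(y,x,b):=G(y,x,\min\{a,b\}).
\]
All of these operators preserve pointwise order. Moreover, \emph{each of $\oA,\oB,\oI$ commutes with each of $\oA',\oB',\oI'$}. Indeed, convolutions commute with each other, the shifts in $\oA$ and $\oB$ leave $b-x$ unchanged, and the shifts in $\oA'$ and $\oB'$ leave $b-y$ unchanged. By (G), the operator $\oB'$ has the inverse
\[
(\oQ G)(y,x,b):=\frac{1}{g(0)}\Big\{G(y,x,b)-\sum_{j\geq1}h(j)G(y-j,x,b-j)\Big\}.
\]
This inverse also commutes with $\oA$, $\oB$ and $\oI$, but it need not preserve order.

Let $G_0(y,x,b)=G'_0(y,x,b):=\ind\{y=x=0,\ b\geq0\}$. For $k\geq1$, let
\[
G_k(y,x,b):=\Prob\Big\{\sum_{i=1}^kY_i=y,\ \sum_{i=1}^kX_i=x,\ C_k\leq b,\ C_i\leq a_i\text{ for }1\leq i\leq k\Big\},
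\]
and define $G'_k$ in the same way with $C'$ in place of $C$. By \eqref{eq:rec}, $C_k\leq b$ holds exactly when $C_{k-1}\leq b-X_k$ and $\sum_{i\leq k}Y_i\leq b-X_k$. The analogous statement holds for $C'_k$. Conditioning on $(X_k,Y_k)$ therefore gives
\begin{equation}\label{eq:evolution}
G_k=\oK_{a_k}\oP G_{k-1},\qquad G'_k=\oK_{a_k}\oP'G'_{k-1}.
\end{equation}

The nonnegativity of $h$ and the log-concavity of $f$ each enter through one inequality.

\begin{lemma}[The more variable station]\label{lem:Y}
If $G\in\mathcal F$ is nondecreasing in $b$, then $\oQ\oA G\geq G$.
\end{lemma}

\begin{lemma}[The less variable station]\label{lem:X}
Let $H\in\mathcal F$ be nondecreasing in $b$, let $a$ be an integer, and put $G:=\oK_a\oB H$. Let $V$ be the function equal to $\oA'H$ where $b\leq a$ and to $G$ where $b>a$. Then $\oB V\geq\oA'G$.
\end{lemma}

With these lemmas we can prove Theorem~\ref{thm:exact}. We want to show $\oP G_k\geq\oP'G_k$, which says that appending the next job is better than prepending it. For the induction to close, we remove the factor $\oB'$ and prove the stronger inequality
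\begin{equation}\label{eq:invariant}
\oQ\oP G_k\geq\oI'\oA'G_k,\qquad 0\leq k\leq n.
\end{equation}
For $k=0$ we have $\oP G_0=\oP'G_0=g(y)f(x)\ind\{x+y\leq b\}$, and applying $\oQ$ gives equality in \eqref{eq:invariant}.

Suppose that \eqref{eq:invariant} holds for $k-1$. Put $a:=a_k$ and $H:=\oI\oA G_{k-1}$. Then $H$ is nondecreasing in $b$, and $G_k=\oK_a\oB H$. Let $V$ be as in Lemma~\ref{lem:X}, and let $U:=\oI\oA\oQ G_k$. We claim that
\begin{equation}\label{eq:UV}
U\geq\oI'V.
\end{equation}
First let $b\leq a$. In this region $G_k=\oP G_{k-1}$, and the operators $\oI,\oA,\oQ$ never use values at a larger third argument. Applying the order-preserving operator $\oI\oA$ to the induction hypothesis, we obtain in this region
\[
U=\oI\oA\,\oQ\oP G_{k-1}\geq\oI\oA\,\oI'\oA'G_{k-1}=\oI'\oA'H=\oI'V.
\]
Next let $b>a$. The function $G_k$ is nonnegative and nondecreasing in $b$. It vanishes for $y>b$, because $C_k\geq\sum_{i\leq k}Y_i$. Lemma~\ref{lem:Y} thus gives, in this region,
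\[
U=\oI\oQ\oA G_k\geq\oI G_k=G_k\geq\oI'G_k=\oI'V.
\]
This proves \eqref{eq:UV}. Applying $\oB$ and then Lemma~\ref{lem:X}, we find
\[
\oQ\oP G_k=\oB U\geq\oB\oI'V=\oI'\oB V\geq\oI'\oA'G_k,
\]
which completes the induction.

Applying $\oB'$ to \eqref{eq:invariant} gives $\oP G_k\geq\oP'G_k$. By \eqref{eq:evolution} and a second induction,
\[
G_k=\oK_{a_k}\oP G_{k-1}\geq\oK_{a_k}\oP'G_{k-1}\geq\oK_{a_k}\oP'G'_{k-1}=G'_k.
\]
Summing $G_n(y,x,a_n)\geq G'_n(y,x,a_n)$ over $y$ and $x$ yields \eqref{eq:goal}. In view of Lemma~\ref{lem:lattice}, Theorem~\ref{thm:exact} is proved.

\medskip
As an application, we return to the effect of the first station on the second, which is the subject of Niu's conjecture.

\begin{corollary}[$M/G/1\to M/1$]\label{cor:burke}
Consider a stable system in steady state with Poisson arrivals of rate $\lambda$, service time $S$ at station~1, and exponential service of rate $\mu$ at station~2. Let $T_1$ and $T_2$ be independent, with $T_1$ the $M/G/1$ sojourn time and $T_2$ exponential of rate $\mu-\lambda$. If $S$ has a log-concave density, then the total sojourn time is stochastically smaller than $T_1+T_2$, and the mean waiting time at station~2 is at most $\lambda/(\mu(\mu-\lambda))$. If $S$ is geometrically infinitely divisible with finite variance, both inequalities are reversed.
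\end{corollary}

\begin{proof}
In a stationary $M/M/1$ queue, the departures preceding that of a given customer form a Poisson process independent of that customer's sojourn time \citep[Section~2.2]{Kel79}. So $T_1+T_2$ has the law of the total sojourn time when the exponential station comes first. The exponential distribution may play either role in Theorem~\ref{thm:exact}, which gives the stochastic inequalities. Taking means and subtracting $\E[T_1]+1/\mu<\infty$ gives the rest.
\end{proof}

\section{Limits of the rule}\label{sec:limits}
Theorem~\ref{thm:exact} requires the two service times to lie on opposite sides of the exponential distribution. In the standard parametric families this cannot be relaxed. For instance, it is not true at all speeds that an Erlang-3 station should precede an Erlang-2 station.

\begin{proposition}\label{prop:sharp}
Let each of $X$ and $Y$ be gamma or Weibull, with shape parameters $\alpha_X$ and $\alpha_Y$. Then $\E[T]\leq\E[T']$ holds for all scale parameters and all finite arrival sequences if and only if $\alpha_X\geq1\geq\alpha_Y$. In that case $T\lst T'$.
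\end{proposition}

In both theorems the better order does not depend on the arrival process. This property fails for three stations, even when the service times are of the simplest kinds allowed in Theorem~\ref{thm:exact}.

\begin{proposition}\label{prop:three}
Consider one station with constant service time $c>0$ and two stations with exponential service times of mean one. No order of the three stations minimizes the mean sojourn time of customer~$0$ for every arrival sequence.
\end{proposition}

Both propositions follow from calculations with two customers, given in the appendix.

\section{Conclusion}\label{sec:conclusion}
We have shown that the less variable of two stations should come first. This determines the best order in heavy traffic for all distributions with finite variance, and at every load for a log-concave station paired with a log-convex one. For three or more stations the best order can depend on the arrival process, and finding it for renewal arrivals remains open.

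\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
By symmetry it is enough to treat $T$. Let $S^X_n,S^Y_n,S^A_n$ be the centered partial sums of $(X_i)$, $(Y_i)$ and $(\tau_{1-i}-\tau_{-i})$. By \eqref{eq:sojourn},
\begin{equation}\label{eq:centered}
T=\sup_{1\leq k\leq n<\infty}\big\{2+S^Y_k+S^X_n-S^X_{k-1}-S^A_{n-1}-(1-\rho_Y)k-(1-\rho_X)(n-k+1)\big\}.
\end{equation}
Fix $\beta>0$ with $5\beta<\min\{\gamma_X,\gamma_Y\}$. For each of the four walks $S=S^Y,S^X,-S^X,-S^A$, form $\sup_{k\geq0}\{S_k-\varepsilon\beta k\}$, and let $M_\varepsilon$ be the sum of these four suprema. For small $\varepsilon$, the term with indices $(k,n)$ in \eqref{eq:centered} is at most $2+M_\varepsilon-\varepsilon\beta n$.

Consider one of the four suprema, and let $\sigma_\varepsilon^2\to\sigma^2$ be the variance of a step. After multiplication by $\varepsilon$, the supremum converges in distribution to an exponential variable with mean $\sigma^2/(2\beta)$ \citep{Kin62a}, and its mean is at most $\sigma_\varepsilon^2/(2\beta)$ \citep{Kin62b}. (It is zero if $\sigma=0$.) By Fatou's lemma the means converge. Hence $\varepsilon M_\varepsilon$, and with it $\varepsilon T$, is uniformly integrable along any sequence $\varepsilon\downarrow0$.

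Since $T\geq0$, the terms with $n>u/\varepsilon^2$ can affect \eqref{eq:centered} only if $\varepsilon M_\varepsilon\geq\beta u-2\varepsilon$. The probability of this event tends to zero as $u\to\infty$, uniformly for small $\varepsilon$. By Donsker's theorem and the continuous mapping theorem, $\varepsilon$ times the supremum over $n\leq u/\varepsilon^2$ converges in distribution to $\sup_{t\leq u}\{C(t)-B_A(t)\}$. Letting $u\to\infty$ gives convergence in distribution, and uniform integrability gives convergence of the means.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
Comparing generating functions shows that a probability mass function satisfies (G) if and only if it is the law of a geometric sum with integer summands. In that case $\sum_jh(j)=1-g(0)$.

Let $Y$ have a log-convex density $q$ on $(0,\infty)$, and let $g(k)=\int_0^\varepsilon q(k\varepsilon+u)\,du$ be the mass function of $\lfloor Y/\varepsilon\rfloor$. By the Cauchy--Schwarz inequality, $g(k)^2\leq g(k-1)g(k+1)$ for $k\geq1$. A theorem of \citet{Kal28} states that, for any positive sequence with this property, the numbers $h(j)$ determined by the equations in (G) are nonnegative. So $\varepsilon\lfloor Y/\varepsilon\rfloor$ is a geometric sum, and letting $\varepsilon\downarrow0$ proves the first assertion.

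Now let $X$ and $Y$ be as in Theorem~\ref{thm:exact}. Approximate $Y$ by geometric sums and round the summands. A diagonal argument gives $\varepsilon_m\downarrow0$ and integer-valued variables $Y^{(m)}$ satisfying (G) such that $\varepsilon_mY^{(m)}\to Y$ in distribution. The variable $X^{(m)}:=\lfloor X/\varepsilon_m\rfloor$ satisfies (F). This is clear for constant $X$. Otherwise it holds because $u\mapsto\Prob\{u\leq X<u+\varepsilon_m\}$ is a convolution of two log-concave functions, and so is log-concave.

Fix the arrival times. By \eqref{eq:goal} and \eqref{eq:sojourn}, $T\lst T'$ holds for the service times $\varepsilon_mX^{(m)}$ and $\varepsilon_mY^{(m)}$. The sojourn times are continuous functions of the service times, and stochastic order is preserved under convergence in distribution. Hence $T\lst T'$ for $X$ and $Y$. Random arrivals are handled by conditioning, and the steady state by letting $N\to\infty$.
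\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
The function $\Gamma:=\oA G$ is nondecreasing in $b$, and $h\geq0$. Therefore
\begin{align*}
g(0)(\oQ\Gamma)(y,x,b)&\geq\Gamma(y,x,b)-\sum_{j\geq1}h(j)\Gamma(y-j,x,b)\\
&=\sum_{k\geq0}\Big\{g(k)-\sum_{j=1}^kh(j)g(k-j)\Big\}G(y-k,x,b)=g(0)G(y,x,b),
\end{align*}
where the last equality is (G).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:X}]
None of the operators involved changes $y$, so we omit it. Both $\oB V$ and $\oA'G$ are linear in $H$. The function $H$ is a locally finite combination, with nonnegative coefficients, of the functions $\ind\{x=x_0,\ b\geq b_0\}$. Translating $x$ by $x_0$, and both $b$ and $a$ by $b_0$, we may assume $H(x,b)=\ind\{x=0,\ b\geq0\}$. If the translated $a$ is negative, then $G=V=0$. So let $a\geq0$. Then
\[
G(x,b)=f(x)\ind\{x\leq\min\{a,b\}\},\qquad
V(x,b)=f(x)\big(\ind\{0\leq b\leq a\}+\ind\{b>a,\ x\leq a\}\big).
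\]
Fix $x,b\geq0$, and put $m:=\min\{x,b\}$ and $w(j):=f(j)f(x-j)$. The function $w$ vanishes outside $[0,x]$, so
\begin{align*}
(\oB V)(x,b)&=\sum_jw(j)\big(\ind\{b-a\leq j\leq b\}+\ind\{x-a\leq j<b-a\}\big)=\sum_{j=m-a}^{m}w(j),\\
(\oA'G)(x,b)&=\sum_{j=0}^{\min\{a,m\}}w(j).
\end{align*}
If $m\leq a$, the two sums are equal. Suppose that $a<m\leq x$. By (F), $w(j)$ is a nonincreasing function of $|j-x/2|$. The window sum $s(i):=\sum_{j=i}^{i+a}w(j)$ therefore satisfies $s(i)=s(x-a-i)$, and
\[
s(i+1)-s(i)=w(i+a+1)-w(i)\geq0\quad\text{whenever }2i+1\leq x-a.
\]
It follows that $s(i)\geq s(0)$ for $0\leq i\leq x-a$. Taking $i=m-a$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Sufficiency follows from Theorem~\ref{thm:exact}. For necessity we use the two-customer calculation behind light traffic analysis \citep[cf.][]{GW88}. Let $N=1$ and $\tau_{-1}=-t$. Then $T=C_1+(C_2-C_1-t)^+$ with $C_2-C_1=X_2+(Y_2-X_1)^+$. The same formulas hold for $T'$ with $X$ and $Y$ exchanged, and $C_1=C'_1$. Hence
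\begin{align*}
\Delta(X,Y)&:=\int_0^\infty\big(\E[T]-\E[T']\big)\,dt
=\tfrac12\E\big[(C_2-C_1)^2\big]-\tfrac12\E\big[(C'_2-C'_1)^2\big]\\
&=\Var X-(\E[Y]-\E[X])\,\E[(X-Y)^+]-\E\big[((X-Y)^+)^2\big],
\end{align*}
where $X$ and $Y$ are independent. By definition, $\Delta(X,Y)=-\Delta(Y,X)$. It suffices to find scales at which $\Delta>0$.

If $\alpha_Y>1$, then $\Prob\{Y\leq u\}=O(u^{\alpha_Y})$. So $\Delta(\varepsilon X,Y)=\varepsilon^2\Var X+O(\varepsilon^{1+\alpha_Y})$, which is positive for small $\varepsilon$. If $\alpha_X<1$, then $\E[(\varepsilon Y-X)^+]\geq\varepsilon\Prob\{Y\geq2\}\Prob\{X\leq\varepsilon\}$, and the right side has exact order $\varepsilon^{1+\alpha_X}$. Hence, for small $\varepsilon$,
\[
\Delta(X,\varepsilon Y)=-\Delta(\varepsilon Y,X)\geq(\E[X]-\varepsilon\E[Y])\,\E[(\varepsilon Y-X)^+]-\varepsilon^2\Var Y>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
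Let $N=1$ and $\tau_{-1}=-t$. Let $s_i$ and $s'_i$ be the service times of customers $-1$ and $0$ at the station in position $i$. The sojourn time of customer $0$ is
\[
\max\big\{s'_1+s'_2+s'_3,\ \ s_1+s'_3-t+\max\{s'_1+s'_2,\ s_2+s'_2,\ s_2+s_3\}\big\}.
\]

Take $t=0$. With the constant station in the middle, the sojourn time is $s_1+s'_3+c+\max\{s'_1,c,s_3\}$, with mean $2+2c+2e^{-c}-e^{-2c}/2$. With the constant station first, it is $c+s'_2+s'_3+\max\{c,\,s_2+(s_3-s'_2)^+\}$, with mean $2+2c+e^{-c}(3+c)/2$. Placing the constant station last gives the same mean as placing it first, by the symmetry $s_i\leftrightarrow s'_{4-i}$. The middle position is therefore better than either end by $e^{-c}(e^{-c}-1+c)/2>0$.

Now take $t=c$, and write $e_1,e_2$ and $e'_1,e'_2$ for the exponential service times of customers $-1$ and $0$. With the constant station first, the sojourn time is $e'_2+\max\{c+e'_1,\,e_1+e'_1,\,e_1+e_2\}$. With the constant station in the middle, the maximum contains the additional term $e_1+c$, which is strictly the largest with positive probability. So the middle position is not optimal for $t=c$.
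\end{proof}

\end{document}
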